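\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{The finite-sample size of random shift tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Independence of two spatial processes is commonly tested by shifting one of them against the other. The shifted data sets are not exchangeable with the observed one, so the test can be liberal. For stationary time series, doubling the $p$-value is known to restore validity. This paper determines the corresponding factor in every dimension. If the shifts are uniform on a symmetric convex body $B\subset\R^d$, the smallest factor that is valid for all stationary processes, statistics and levels is $2^d\delta(B)$, where $\delta(B)$ is the translative packing density of $B$. It equals $4$ for a rectangle and $2\pi/\sqrt3$ for a disc. Further, among all shift distributions with a density, the smallest worst-case size at level $\alpha$ is exactly $\min(1,2\alpha)$. Finally, no constant factor can correct the global rank envelope test based on shifts centred at the observed position. No mixing or moment assumptions are used.
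\end{abstract}

\noindent\textbf{Keywords:} independence test, Monte Carlo test, packing density, random field, rank envelope, resampling

\section{Introduction}

\subsection{Motivation and overview}

Whether two point patterns, two random fields, or a pattern and a covariate are independent is a basic question of spatial statistics. Permuting the observations destroys their autocorrelation. Therefore, a popular nonparametric approach is to translate one process by random vectors and to rank the observed statistic among the statistics of the translated data. For a stationary process, every resample has the correct marginal distribution. However, the observed position lies at the centre of the shifted positions, so its rank need not be uniform.

The approach goes back to Lotwick and Silverman (1982), who wrapped the observation window onto a torus. Mrkvi\v cka et al.\ (2021) studied the liberality of this torus correction and compared it, by simulation, with a variance correction and with the minus correction. The minus correction computes the statistic in an eroded window, so that no shift leaves the observed region. It keeps the marginal distribution of the resamples exact, and it is the version considered here.

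A finite-sample guarantee is available in dimension one. Harris (2020) and Yuan and Shou (2024) proved that, for a stationary series and the shifts $-r,\dots,r$, the unshifted statistic is among the $\ell$ largest with probability at most $\ell/(r+1)$. Thus it suffices to double the $p$-value.

There are also general results on Monte Carlo tests. Besag and Clifford (1989) restored exchangeability by resampling from a random intermediate state, at the price of an extra randomization that does not average out; see also Ramdas et al.\ (2023). Barber and Ramdas (2026) obtained validity up to a factor of two, without this randomization, when the data and a resample are conditionally independent and identically distributed given a latent variable. Uniform shifts in a disc or a rectangle, the usual choices in the plane, do not satisfy this condition.

To the best of our knowledge, the correction needed by these tests in dimensions $d\ge2$ has not been determined. We show that finding it is the same problem as finding the densest packing of translates of the shift region. The key observation is that a position with a small $p$-value has few neighbours with a larger statistic. Such positions can then be divided into a small number of packings, by the greedy colouring argument of graph theory (Szekeres and Wilf, 1968).

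\subsection{Doubling is not enough in the plane: a motivational example}\label{sec:example}

Let the shifts be uniform on the square $[-1,1]^2$, and regard the test statistic as a function of the position $x=(x_1,x_2)$ of the shifted process. Suppose that it vanishes outside vertical strips of width $w$, separated by gaps of width $1$. Inside the strips, let it equal $1+(x_2\bmod L)$, with $L$ large. A uniform random translation makes this periodic pattern stationary.

Suppose that the observed position lies in a strip and that $x_2\bmod L>1$. Apart from a null set, a shift gives an equal or larger statistic only if it moves upwards within the same strip. These shifts have area at most $w$, so the $p$-value is at most $w/4$. Take $w=4\alpha$ and let $L\to\infty$. The worst-case rejection probability at level $\alpha$ is then at least
\begin{equation}\label{eq:strip}
\frac{w}{1+w}=\frac{4\alpha}{1+4\alpha}.
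\end{equation}
At $\alpha=0.05$ this is $1/6$, well above $2\alpha$. For the unit disc, the same pattern with $w=\pi\alpha$ gives $\pi\alpha/(1+\pi\alpha)$.

\subsection{Outline of the work}

Section \ref{sec:setup} defines the tests. Section \ref{sec:uniform} gives the exact correction factor for uniform shifts, both in continuous space and on a grid. Section \ref{sec:law} finds the best shift distribution, and Section \ref{sec:functional} treats functional test statistics. Section \ref{sec:discussion} discusses the results and their limits.

\section{Random shift tests}\label{sec:setup}

Let $\Phi$ and $\Psi$ be random fields, point processes or random sets in $\R^d$, observed in a window $W$. Denote by $\theta_v\Psi$ the process $\Psi$ seen from the point $v$, and assume that $(v,\psi)\mapsto\theta_v\psi$ is measurable. The null hypothesis is
$$
H_0:\quad \Phi\text{ and }\Psi\text{ are independent, and }\Psi\text{ is stationary}.
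$$
The shifts have a distribution $\mu$ on $\R^d$. The test statistic $T(\Phi,\Psi)$ is any real measurable function chosen in advance, and its large values are significant. In practice, $T$ uses only the data in a subwindow $W_0\ni0$ whose translates by the possible shifts stay in $W$.

Define
$$
Z(x)=T(\Phi,\theta_x\Psi),\qquad p(x)=\mu\{v: Z(x+v)\ge Z(x)\},\qquad x\in\R^d.
$$
Under $H_0$, the distribution of $(\Phi,\theta_x\Psi)$ does not depend on $x$. Hence $(Z(x),p(x))$ is a jointly measurable stationary field. The ideal $p$-value is $p=p(0)$. Its Monte Carlo version is
$$
p_N=\frac{1+\#\{1\le i\le N: Z(V_i)\ge Z(0)\}}{N+1},
$$
where $V_1,\dots,V_N$ are independent draws from $\mu$, independent of the data. Ties are counted conservatively in both definitions.

For $0<\alpha<1$, the worst-case size is
$$
s(\mu,\alpha)=\sup\PP(p\le\alpha),
$$
where the supremum runs over all statistics and all processes satisfying $H_0$. Lower bounds will come from periodic measurable functions $z$ on $\R^d$. If $U$ is uniform on a period cell, then $\Psi=z(U+\cdot)$ is stationary, and the statistic $T=\Psi(0)$ gives $Z(x)=z(U+x)$.

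The following lemma shows that it is enough to study the ideal $p$-value.

\begin{lemma}\label{lem:MC}
For any constant $C$, the inequality $\PP(p\le\alpha)\le C\alpha$ holds for all $\alpha\in(0,1)$ if and only if $\PP(p_N\le\alpha)\le C\alpha$ holds for all $\alpha\in(0,1)$ and all $N$, provided that $C\ge1$.
\end{lemma}

\begin{proof}
Assume the first inequality and put $\ell=\lfloor\alpha(N+1)\rfloor\le N$. If $\ell=0$, the event $p_N\le\alpha$ is empty. Otherwise, let $U_{(\ell)}$ be the $\ell$-th smallest of $N$ independent uniform variables on $[0,1]$, independent of $p$. Given the data, the count in $p_N$ is binomial with parameters $N$ and $p$. Therefore
$$
\PP(p_N\le\alpha)=\PP(p<U_{(\ell)})\le C\,\EE U_{(\ell)}=\frac{C\ell}{N+1}\le C\alpha .
$$
Conversely, $p_N\to p$ almost surely. For $\alpha<\alpha'<1$, the second inequality thus gives $\PP(p\le\alpha)\le\liminf_N\PP(p_N\le\alpha')\le C\alpha'$. Let $\alpha'\downarrow\alpha$.
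\end{proof}

\section{Uniformly distributed shifts}\label{sec:uniform}

\subsection{The exact correction factor}

Let $B=-B$ be a compact subset of $\R^d$ with $0$ in its interior. Denote its volume by $|B|$ and the uniform distribution on it by $\mu_B$. Call a set \emph{$B$-separated} if $x-y\notin B$ for all its distinct points $x,y$. Let $M(L)$ be the largest cardinality of a $B$-separated subset of $[0,L]^d$, and define
\begin{equation}\label{eq:CB}
C_B=|B|\,\limsup_{L\to\infty}\frac{M(L)}{L^d}.
\end{equation}
If $B$ is convex, then $x-y\notin B$ means that $x+B/2$ and $y+B/2$ are disjoint. In that case
$$
C_B=2^d\delta(B),
$$
where $\delta(B)$ is the largest fraction of space that non-overlapping translates of $B$ can cover.

The upper bound rests on a deterministic statement.

\begin{lemma}\label{lem:colour}
Let $z:\R^d\to\R$ be measurable, let $b>0$, and put
$$
A=\bigl\{x:\ |\{y\in x+B: z(y)\ge z(x)\}|\le b\bigr\}.
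$$
Then $|A\cap[0,L]^d|\le b\,M(L)$ for every $L>0$.
\end{lemma}

\begin{proof}
Let $D=A\cap[0,L]^d$. We may assume that $|D|>0$, and we put $\beta=b/|D|$. Draw $X_1,\dots,X_n$ independently and uniformly from $D$, and let
$$
N_i=\#\{j\ne i:\ X_j\in X_i+B,\ z(X_j)\ge z(X_i)\}.
$$
Given $X_i$, the count $N_i$ is binomial with $n-1$ trials and success probability at most $\beta$, because $X_i\in A$. For fixed $\varepsilon>0$, the inequality of Hoeffding (1963) gives
$$
\PP\bigl(\max_iN_i>(\beta+\varepsilon)n\bigr)\le n\,e^{-2\varepsilon^2(n-1)},
$$
which is less than one for large $n$. Fix a realization in which the points are distinct and all $N_i\le(\beta+\varepsilon)n$.

Visit the points in non-increasing order of $z$. Give each $X_i$ the smallest positive integer, its colour, that is not used by an earlier point in $X_i+B$. There are at most $N_i$ such earlier points, so at most $(\beta+\varepsilon)n+1$ colours are used. Since $B=-B$, the points of any one colour form a $B$-separated subset of $[0,L]^d$. Hence
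$$
n\le M(L)\bigl((\beta+\varepsilon)n+1\bigr).
$$
Divide by $n$, let $n\to\infty$, and then let $\varepsilon\downarrow0$. This gives $1\le\beta M(L)$, as claimed.
\end{proof}

\begin{theorem}\label{thm:main}
Under $H_0$, for shifts uniform on $B$, every statistic, every $N$ and every $\alpha\in(0,1)$,
$$
\PP(p\le\alpha)\le C_B\,\alpha\qquad\text{and}\qquad\PP(p_N\le\alpha)\le C_B\,\alpha .
$$
Neither statement holds with a smaller constant. More precisely,
$$
\lim_{\alpha\downarrow0}\frac{s(\mu_B,\alpha)}{\alpha}=C_B .
$$
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:colour} to each realization of $Z$, with $b=\alpha|B|$. Then $A=\{x:p(x)\le\alpha\}$. By stationarity and Fubini's theorem,
$$
L^d\,\PP(p\le\alpha)=\EE\,|A\cap[0,L]^d|\le\alpha|B|\,M(L).
$$
Letting $L\to\infty$ proves the bound for $p$. The translates of $B$ centred at a largest $B$-separated subset cover $[0,L]^d$, so $C_B\ge1$. Lemma \ref{lem:MC} now gives the bound for $p_N$.

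For the lower bound, choose $R$ with $B\subset(-R,R)^d$. Let $P_0\subset[0,L]^d$ be $B$-separated with $M(L)$ points, and put $P=P_0+(L+R)\Z^d$. Points in different copies of $P_0$ differ by at least $R$ in some coordinate, so $P$ is also $B$-separated. Its nonzero differences form a locally finite set disjoint from the compact set $B$. Hence their distance from $B$ is a positive number, which we denote by $2\eta_0$.

For $\eta<\eta_0$, let $z$ be the indicator of the union of the balls of radius $\eta$ centred at $P$, and let $\omega_\eta$ be the volume of one ball. The balls are disjoint. If $x$ lies in one of them, then $x+B$ meets no other, so the $p$-value at $x$ is at most $\alpha=\omega_\eta/|B|$. For $Z=z(U+\cdot)$ we obtain
$$
\PP(p\le\alpha)\ge\frac{M(L)\,\omega_\eta}{(L+R)^d}=\frac{|B|\,M(L)}{(L+R)^d}\,\alpha .
$$
This holds for all sufficiently small $\alpha$. Letting $L\to\infty$ along a sequence that attains the upper limit in \eqref{eq:CB} gives $\liminf_{\alpha\downarrow0}s(\mu_B,\alpha)/\alpha\ge C_B$. Sharpness for $p_N$ follows from $p_N\to p$, as in the proof of Lemma \ref{lem:MC}.
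\end{proof}

Table \ref{tab:constants} lists the factor for common shift regions. The entries for discs and balls use the optimal packing densities proved by Fejes T\'oth (1942), Hales (2005) and Viazovska (2017).

\begin{table}[h]
\centering
\caption{\label{tab:constants}The smallest valid correction factor for uniform shifts}
\begin{tabular}{llll}\hline
$d$ & Shift region $B$ & $\delta(B)$ & $C_B$\\ \hline
1 & interval & $1$ & $2$\\
2 & rectangle & $1$ & $4$\\
2 & disc & $\pi/\sqrt{12}$ & $2\pi/\sqrt3\approx3.63$\\
3 & box & $1$ & $8$\\
3 & ball & $\pi/\sqrt{18}$ & $4\sqrt2\,\pi/3\approx5.92$\\
8 & ball & $\pi^4/384$ & $2\pi^4/3\approx64.9$\\ \hline
\end{tabular}
\end{table}

By Theorem \ref{thm:main}, the following test has size at most $\alpha$.

\begin{algorithm}\label{alg:test}
Corrected random shift test:
\begin{enumerate}
\item Choose $B$, a subwindow $W_0$ with $W_0+B\subset W$, and a statistic $T$ that uses only $W_0$.
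\item Draw $N$ shifts uniformly from $B$ and compute $p_N$.
\item Reject $H_0$ if $C_B\,p_N\le\alpha$.
\end{enumerate}
\end{algorithm}

The lower bound does not depend on an artificial statistic. It also holds for the sample covariance of two stationary fields, when $W_0$ is the period cube of the proof. Take $\Psi=z(U+\cdot)$ as there. Let $\Phi$ be an independently and uniformly translated periodic field that equals the indicator of one ball of radius $\eta'$ per cell, where $\eta+\eta'<\eta_0$. The sample means do not change under shifts. The integral of $\Phi\cdot\theta_x\Psi$ over $W_0$ is positive exactly when $x$ lies in a uniform translate of the open balls of radius $\eta+\eta'$ centred at $P$. Thus the same computation applies with $\eta+\eta'$ in place of $\eta$.

Note also that short shifts must not be excluded. Suppose that all shifts have lengths in $[r_0,r_1]$ with $r_0>0$. Let $z$ be the indicator of a periodic array of balls with diameters below $r_0$ and gaps above $r_1$. Then $p=0$ on these balls, so no finite correction factor exists.

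\subsection{Data on a grid}

Suppose now that $\Psi$ is stationary under $\Z^d$, and that all shifts in a finite set $S=-S\subset\Z^d$ containing $0$ are used. Let $M_S(L)$ be the largest card§inality of an $S$-separated subset of $\{1,\dots,L\}^d$, and put $\iota(S)=\limsup_LM_S(L)/L^d$.

\begin{theorem}\label{thm:grid}
Under $H_0$, for every integer $\ell\ge1$,
$$
\PP\bigl(\#\{v\in S:Z(v)\ge Z(0)\}\le\ell\bigr)\le\ell\,\iota(S).
$$
For $\ell=1$, the supremum of the left side equals $\iota(S)$.
\end{theorem}

\begin{proof}
Consider the points $x\in\{1,\dots,L\}^d$ with $\#\{v\in S:Z(x+v)\ge Z(x)\}\le\ell$, in non-increasing order of $Z$. Each has at most $\ell-1$ earlier points in $x+S$. Greedy colouring divides them into $\ell$ separated sets, so there are at most $\ell M_S(L)$ of them. Take expectations, divide by $L^d$, and let $L\to\infty$. For sharpness, repeat a largest separated set periodically as in the proof of Theorem \ref{thm:main}, and let $z$ be its indicator.
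\end{proof}

For $S=\{-r,\dots,r\}^d$ we have $\iota(S)=(r+1)^{-d}$. Indeed, a cube with $r+1$ points per side contains at most one point of a separated set, and $(r+1)\Z^d$ is separated. The case $d=1$ is the bound of Harris (2020) and Yuan and Shou (2024).

\section{Choice of the shift distribution}\label{sec:law}

The factor $C_B$ can be reduced by drawing the shifts non-uniformly. The next theorem determines how much can be gained. Write $\hat\mu(\xi)=\int e^{i\langle\xi,v\rangle}\mu(dv)$. If $\mu$ is symmetric and has a density, then $\hat\mu$ is real and tends to zero at infinity, so
$$
\lambda(\mu)=-\inf_\xi\hat\mu(\xi)\ge0 .
$$
The proof of part (ii) adapts Hoffman's eigenvalue bound for independent sets (see Haemers, 2021).

\begin{theorem}\label{thm:law}
Let $\mu$ have a density, and let $\alpha\in(0,1)$.
\begin{enumerate}
\item[(i)] $s(\mu,\alpha)\ge\min(1,2\alpha)$.
\item[(ii)] If $\mu$ is symmetric, then $s(\mu,\alpha)\le\dfrac{2\alpha+\lambda(\mu)}{1+\lambda(\mu)}$.
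\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $Y$ be the first coordinate of a shift. After reflecting the first axis if necessary, $\PP(Y\ge0)\le1/2$. Fix $0<\rho<\min(1,2\alpha)$. Choose $\varepsilon>0$ with $\rho/2+2\varepsilon\le\alpha$, and an integer $R$ with $\PP(|Y|>R)\le\varepsilon$.

Denote the fractional part by $\operatorname{fr}$. As $k\to\infty$,
$$
\PP\bigl(Y\ge0,\ \operatorname{fr}(k(t+Y))<\rho\bigr)\to\rho\,\PP(Y\ge0)\qquad\text{uniformly in }t\in\R .
$$
This is immediate when the density of $Y$ is a step function, and it follows in general by approximation in $L^1$. Fix an integer $k$ for which the left side is at most $\rho/2+\varepsilon$ for all $t$. For an integer $L>2R$, put
$$
z(x)=\mathbf 1\{\operatorname{fr}(kx_1)<\rho\}\,\bigl(1+\operatorname{fr}(x_1/L)\bigr).
$$
Suppose that $z(x)>0$ and $x_1\bmod L\in(R,L-R)$. If $|v_1|\le R$, then $z(x+v)\ge z(x)$ forces both $v_1\ge0$ and $\operatorname{fr}(k(x_1+v_1))<\rho$. So the $p$-value at $x$ is at most $\rho/2+2\varepsilon\le\alpha$. Such points make up at least the fraction $\rho-2R/L$ of a period cell. Let $L\to\infty$ and then $\rho\uparrow\min(1,2\alpha)$.

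(ii) Let $A=\{x:p(x)\le\alpha\}$ and $a=\PP(0\in A)$. We may assume that $a>0$. Let $V\sim\mu$ be independent of the data, and put $J=\PP(0\in A,\,V\in A)$. By stationarity and the symmetry of $\mu$, the pairs $(Z(0),p(0))$ and $(Z(V),p(V))$ are exchangeable. Therefore
\begin{equation}\label{eq:Jupper}
J\le2\,\PP\bigl(0\in A,\ Z(V)\ge Z(0)\bigr)=2\,\EE\bigl[p\,\mathbf 1\{p\le\alpha\}\bigr]\le2\alpha a .
\end{equation}
The covariance function of the stationary field $\mathbf 1_A$ is measurable and positive definite. By Bochner's theorem, it agrees almost everywhere with the Fourier transform of a positive measure $\sigma$ of mass at most $a(1-a)$. Since $\mu$ has a density,
\begin{equation}\label{eq:Jlower}
J=a^2+\int\hat\mu\,d\sigma\ge a^2-\lambda(\mu)\,a(1-a).
\end{equation}
Combining \eqref{eq:Jupper} and \eqref{eq:Jlower} and dividing by $a$ gives the claim.
\end{proof}

\begin{corollary}\label{cor:minimax}
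Let $B$ be a symmetric convex body, and let $\mu^*$ be the distribution of $Y-Y'$, where $Y$ and $Y'$ are independent and uniform on $B/2$. Then $\mu^*$ is supported on $B$, and for every $\alpha\in(0,1)$,
$$
s(\mu^*,\alpha)=\min(1,2\alpha)=\min_\mu s(\mu,\alpha),
$$
where the minimum runs over all shift distributions with a density.
\end{corollary}

\begin{proof}
The Fourier transform of $\mu^*$ is a squared modulus, so $\lambda(\mu^*)=0$. Apply both parts of Theorem \ref{thm:law}.
\end{proof}

The upper bound for $\mu^*$ is also an instance of the factor-two theorem of Barber and Ramdas (2026). The corollary adds that this bound is exact at every level and that no other density of shifts improves it.

\section{Functional test statistics}\label{sec:functional}

In spatial statistics, the test statistic is often a vector $Z=(Z_1,\dots,Z_m)$, such as a cross summary function evaluated at $m$ distances. If it is reduced to one number by a rule fixed in advance, the preceding results apply. The global rank envelope test (Myllym\"aki et al., 2017) instead uses all resamples to order the vectors. Put $V_0=0$. In the one-sided version, the extreme ranks and the conservative $p$-value are
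$$
R_i=\min_{1\le k\le m}\#\{0\le j\le N:Z_k(V_j)\ge Z_k(V_i)\},\qquad
p_N^{\mathrm{env}}=\frac{\#\{0\le i\le N:R_i\le R_0\}}{N+1}.
$$
This $p$-value is valid for exchangeable resamples. For random shifts it can fail completely, even with the optimal distribution $\mu^*$.

\begin{theorem}\label{thm:envelope}
Let $\mu$ have a density, and let its support be a symmetric convex body $B$. Let $\alpha,\varepsilon\in(0,1)$. For every sufficiently large $N$, there are a finite $m$, a vector statistic and processes satisfying $H_0$ such that
$$
\PP(p_N^{\mathrm{env}}\le\alpha)\ge1-\varepsilon .
$$
\end{theorem}

\begin{proof}
Let $\|\cdot\|$ be the norm with unit ball $B$. Choose $\eta\in(0,1)$ with $\mu(3\eta B)<\alpha/2$, and let $H$ be the convex hull of $V_1,\dots,V_N$. Consider the following events:
\begin{enumerate}
\item[(a)] $H\supset(1-\eta)B$;
\item[(b)] at most $\alpha N/2$ of $V_1,\dots,V_N$ lie in $3\eta B$;
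\item[(c)] at most $\alpha N/4$ of $V_1,\dots,V_N$ are vertices of $H$.
\end{enumerate}
Their probabilities tend to one as $N\to\infty$. For (a), this holds because $\mu$ has support $B$, and for (b) it is the law of large numbers. For (c), fix $\eta'>0$. Eventually $H\supset(1-\eta')B$, so all vertices satisfy $\|V_i\|\ge1-\eta'$. The $\mu$-measure of this shell tends to zero with $\eta'$, and the law of large numbers applies again.

Fix any $N\ge4/\alpha$ for which (a)--(c) hold together with probability at least $1-\varepsilon/3$. Then choose $\gamma\in(0,\eta)$ and a large cube $Q=[0,L)^d$, with $U$ uniform on $Q$, such that each of the next two events has probability at least $1-\varepsilon/3$:
\begin{enumerate}
\item[(d)] $\|V_i-V_j\|>2\gamma$ for all $0\le i<j\le N$;
\item[(e)] $U+B\subset Q$.
\end{enumerate}
Choose points $c_1,\dots,c_m$ such that the sets $c_k+\gamma B$ cover $Q$. For $x\in Q$, define
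$$
z_k(x)=\begin{cases}1+\eta,&\|x-c_k\|\le\gamma,\\ \|x-c_k\|,&\text{otherwise}.\end{cases}
$$
Extend these functions periodically and put $Z_k=z_k(U+\cdot)$. This vector field is stationary. It remains to show that (a)--(e) imply $p_N^{\mathrm{env}}\le\alpha$. Write $x_i=U+V_i\in Q$.

First, choose $k$ with $\|x_0-c_k\|\le\gamma$. By (d), every other $x_i$ satisfies $z_k(x_i)=\|x_i-c_k\|\le1+\gamma<z_k(x_0)$. Thus $R_0=1$.

Next, suppose that $R_i=1$ for some $i\ge1$. Then $x_i$ is the unique maximizer of some $z_k$ among $x_0,\dots,x_N$. There are two cases.

If $\|x_i-c_k\|>\gamma$, note that $z_k\ge\|\cdot-c_k\|$ on $Q$, with equality at $x_i$. So $x_i$ is also the unique maximizer of the convex function $\|\cdot-c_k\|$ among $x_1,\dots,x_N$. Hence $V_i$ is a vertex of $H$.

If $\|x_i-c_k\|\le\gamma$, then all $x_j$ satisfy $\|x_j-c_k\|<1+\eta$. By convexity and (a), the same holds throughout $U+(1-\eta)B$. This gives $\|U-c_k\|+1-\eta<1+\eta$, and so $\|V_i\|<2\eta+\gamma<3\eta$.

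By (b) and (c), at most $1+\alpha N/2+\alpha N/4\le\alpha N$ indices have $R_i=1$. Therefore $p_N^{\mathrm{env}}\le\alpha$.
\end{proof}

Breaking the ties between extreme ranks can only reduce this $p$-value, so it does not help. A remedy is the construction of Besag and Clifford (1989). Draw $Y_0,\dots,Y_N$ independently and uniformly from $B/2$, and use the shifts $V_i=Y_i-Y_0$ with a common $Y_0$. By stationarity, $(Z(V_i))_{i=0}^N$ has the same distribution as $(Z(Y_i))_{i=0}^N$, which is exchangeable. The envelope test is then valid without correction.

\section{Discussion}\label{sec:discussion}

We determined the smallest factor by which the $p$-value of a minus-corrected random shift test must be multiplied when only stationarity is assumed. For uniform shifts, the factor is given by the optimal packing of the shift region. The factor two known for time series is the packing constant of an interval.

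The factor $C_B$ is attained in the limit of small levels, but it is already nearly necessary at the usual ones. For rectangular shift regions in the plane, \eqref{eq:strip} and Theorem \ref{thm:main} give
$$
\frac{4\alpha}{1+4\alpha}\le s(\mu_B,\alpha)\le4\alpha .
$$
At the nominal level $0.05$, the worst-case size thus lies between $0.166$ and $0.2$ for a rectangle, and between $0.135$ and $0.182$ for a disc. We have not determined its exact value at a fixed level for these regions. For the distribution $\mu^*$, Corollary \ref{cor:minimax} gives the exact value at every level.

These are worst-case results. They do not contradict approximate validity for fields whose dependence is short compared with the shifts. They also do not cover the torus and variance corrections, whose resamples need not have the null distribution even marginally.

When a guarantee is required for a scalar statistic, Algorithm \ref{alg:test} provides one for the usual uniform shifts, and drawing the shifts from $\mu^*$ reduces the factor to two. For global rank envelopes, the common centre of the shifts should be randomized.

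\begin{thebibliography}{99}

\bibitem{BR} Barber, R.F. and Ramdas, A. (2026). Monte Carlo testing: non-asymptotic guarantees without joint exchangeability. arXiv:2607.23010.

\bibitem{BC} Besag, J. and Clifford, P. (1989). Generalized Monte Carlo significance tests. \emph{Biometrika} 76, 633--642.

\bibitem{FT} Fejes T\'oth, L. (1942). \"Uber die dichteste Kugellagerung. \emph{Mathematische Zeitschrift} 48, 676--684.

\bibitem{Hae} Haemers, W.H. (2021). Hoffman's ratio bound. \emph{Linear Algebra and its Applications} 617, 215--219.

\bibitem{Hal} Hales, T.C. (2005). A proof of the Kepler conjecture. \emph{Annals of Mathematics} 162, 1065--1185.

\bibitem{Har} Harris, K.D. (2020). A shift test for independence in generic time series. arXiv:2012.06862.

\bibitem{Hoe} Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} 58, 13--30.

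\bibitem{LS} Lotwick, H.W. and Silverman, B.W. (1982). Methods for analysing spatial processes of several types of points. \emph{Journal of the Royal Statistical Society B} 44, 406--413.

\bibitem{MDGM} Mrkvi\v cka, T., Dvo\v r\'ak, J., Gonz\'alez, J.A. and Mateu, J. (2021). Revisiting the random shift approach for testing in spatial statistics. \emph{Spatial Statistics} 42, 100430.

\bibitem{MMGSH} Myllym\"aki, M., Mrkvi\v cka, T., Grabarnik, P., Seijo, H. and Hahn, U. (2017). Global envelope tests for spatial processes. \emph{Journal of the Royal Statistical Society B} 79, 381--404.

\bibitem{RBCT} Ramdas, A., Barber, R.F., Cand\`es, E.J. and Tibshirani, R.J. (2023). Permutation tests using arbitrary permutation distributions. \emph{Sankhya A} 85, 1156--1177.

\bibitem{SW} Szekeres, G. and Wilf, H.S. (1968). An inequality for the chromatic number of a graph. \emph{Journal of Combinatorial Theory} 4, 1--3.

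\bibitem{V} Viazovska, M.S. (2017). The sphere packing problem in dimension 8. \emph{Annals of Mathematics} 185, 991--1015.

\bibitem{YS} Yuan, A.E. and Shou, W. (2024). A rigorous and versatile statistical test for correlations between stationary time series. \emph{PLoS Biology} 22, e3002758.

\end{thebibliography}

\end{document}
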